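\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\title{Lehmer's conjecture for some non-Hermitian matrices over the ring of integers of an imaginary quadratic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}\noindent
Let $R=\mathcal{O}_{\Q(\sqrt d)}$ for any squarefree $d<0$. Lehmer's conjecture is known for the associated reciprocal polynomials of Hermitian $R$-matrices. We prove it for $R$-matrices whose eigenvector matrix has bounded condition number, for those that are self-adjoint under a positive definite integral form with bounded diagonal, and for those of bounded asymmetry. The bounds depend neither on $d$ nor on the size of the matrix. When the eigenvalues are real, only finitely many Mahler measures below $1.32$ occur in each class.
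\end{abstract}

\section{Introduction}

The \emph{Mahler measure} of a monic polynomial $P(z)=\prod_i(z-z_i)$ is
\[M(P)=\prod_i\max(1,|z_i|).\]
\emph{Lehmer's conjecture}, which grew out of a question in \cite{Lehmer}, says that the measures greater than $1$ of integer polynomials are bounded away from $1$. The least one known is $\lambda_0=1.17628\ldots$. Smyth \cite{Smyth} reduced the conjecture to reciprocal polynomials, and for these it is enough to consider the \emph{associated reciprocal polynomials} $R_g(z)=z^{\deg g}g(z+1/z)$ of monic irreducible $g\in\Z[x]$.

For a square complex matrix $A$ with characteristic polynomial $\chi_A$, put $R_A=R_{\chi_A}$ and $M(A)=M(R_A)$. A first lower bound for integer symmetric matrices, with constant $1.043$, is due to Dobrowolski \cite{Dob}. McKee and Smyth \cite{McSm2} showed that these matrices have $M(A)=1$ or $M(A)\ge\lambda_0$. Taylor \cite{Taylor} proved the same for Hermitian matrices over $\mathcal{O}_{\Q(\sqrt d)}$ with $d<0$, $d\ne-1,-3$, and Greaves and Taylor \cite{GT} settled the two remaining rings. These last three proofs classify minimal examples by means of eigenvalue interlacing, so they need $A$ to be Hermitian. That hypothesis excludes every polynomial with a nonreal root off the unit circle, whereas nonsymmetric matrices account for nearly all the known small measures \cite{CM}.

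We replace it by any one of three weaker hypotheses. Here $\|\cdot\|$ is the operator norm and $A^*$ is the conjugate transpose.

\begin{theorem}\label{main}
Let $R=\mathcal{O}_{\Q(\sqrt d)}$ for squarefree $d<0$, and let $\kappa\ge1$. Let $A$ be a square $R$-matrix satisfying one of the following:
\begin{itemize}
\item[(a)] $S^{-1}AS$ is diagonal for some complex matrix $S$ with $\|S\|\,\|S^{-1}\|\le\kappa$;
\item[(b)] $HA=A^*H$ for some positive definite Hermitian $R$-matrix $H$ with diagonal entries at most $\kappa$;
\item[(c)] $\sum_{i,j}|A_{ij}-\overline{A_{ji}}|^2\le\kappa$.
\end{itemize}
Then
\[M(A)=1\quad\mbox{or}\quad M(A)\ge\lambda(\kappa),\]
where $\lambda(\kappa)>1$ is effectively computable and depends only on $\kappa$. For an absolute constant $C$, we may take $\log\lambda(\kappa)=\exp(-C\kappa^6)$ in case (a) and $\log\lambda(\kappa)=\exp(-C\kappa)$ in case (b). If $\kappa\le1.08$ we may take $\lambda(\kappa)=\lambda_0$ in every case.
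\end{theorem}

A Hermitian matrix satisfies all three conditions with $\kappa=1$. The last sentence of the theorem is deduced from \cite{McSm2,Taylor,GT}; the rest uses neither those papers nor any computer search. Case (b) puts no bound on the condition number of $H$; with $\kappa=2$ it covers the self-adjoint endomorphisms of all root lattices. Case (c) allows matrices that are not diagonalisable, and covers digraphs with a bounded number of one-way arcs.

The companion matrix of an irreducible $g$ satisfies (a) and (c) for some $\kappa$. A constant independent of $\kappa$ would therefore be the whole of Lehmer's conjecture, and we do not obtain one. For large $\kappa$ our constants are far below $\lambda_0$. However, when the eigenvalues are real, as they always are in case (b), the bound $\lambda_0$ survives up to finitely many possible exceptions. Let $\theta_0=1.3247\ldots$ be the real root of $z^3-z-1$.

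\begin{theorem}\label{finite}
Fix $\kappa\ge1$ and $\mu<\theta_0$. As $A$ runs over the matrices of Theorem \ref{main} with all eigenvalues real, for all $d$ and of all sizes, $M(A)$ takes only finitely many values in $[1,\mu]$.
\end{theorem}

The threshold is sharp, since the Mahler measures of trees already accumulate at $\theta_0$ from below \cite{McSm1}.

Section 2 fixes notation and collects the results we quote. In Section 3 we obtain the explicit bounds for cases (a) and (b). We then show that in all three cases the relevant factors of $R_A$ have multiples of bounded length (Section 4), and study such polynomials when their measure is below $\theta_0$ (Section 5). The two theorems are deduced in Section 6.

\section{Cyclotomic Matrices and Short Polynomials}

\emph{From here on $R$ is the ring of integers of $\Q(\sqrt d)$, with $d<0$ squarefree. The letter $C$ and the symbols $\ll$, $\gg$ refer to absolute, effectively computable positive constants.}

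\subsection{Cyclotomic Matrices}

Every nonzero element of $R$ has modulus at least $1$. We write $\|\cdot\|_F$ for the Frobenius norm and $e_v$ for the standard basis vectors. For $\alpha=z+1/z$ with $|z|\ge1$, put $h(\alpha)=\log|z|$. Then
\[\log M(A)=\sum_\alpha h(\alpha)=\frac1{2\pi}\int_0^{2\pi}\log|\chi_A(2\cos t)|\,dt,\]
where the sum is over the eigenvalues with multiplicity. We call $A$ \emph{cyclotomic} if $M(A)=1$, that is, if all its eigenvalues lie in $[-2,2]$. Define $T_k\in\Z[x]$, of degree $k$, by $T_k(z+1/z)=z^k+z^{-k}$. Then $T_tT_k=T_{k+t}+T_{k-t}$ for $k\ge t\ge0$, and
\[2\sinh(kh(\alpha))\le|T_k(\alpha)|\le2e^{kh(\alpha)}.\]

In cases (a) and (c), no single eigenvalue need be far from $[-2,2]$. For example, let $W$ be the cyclic shift on $(\Z^2)^m$ with one identity block replaced by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. For $m\ge3$ the matrix $W+W^{-1}$ satisfies (a) with $\kappa=3$ and (c) with $\kappa=20$, and every eigenvalue has $h(\alpha)=\frac1m\log\frac{3+\sqrt5}2$.

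\subsection{Short Polynomials}

A monic integer polynomial is \emph{cyclotomic} if all its roots are roots of unity. The \emph{length} of a Laurent polynomial is the sum of the moduli of its coefficients. For a nonzero Laurent polynomial $F$ in $r$ variables, $\log M(F)$ is the mean of $\log|F|$ over the unit torus. For $a\in\Z^r$ we write $F(z^a)=F(z^{a_1},\ldots,z^{a_r})$.

\begin{theorem}\label{quoted}\mbox{}
\begin{itemize}
\item[(i)] \emph{(Smyth \cite{Smyth})} If $f\in\Z[z]$ is irreducible and $1<M(f)<\theta_0$, then $f=\pm R_g$ for a monic $g\in\Z[x]$.
\item[(ii)] \emph{(Dimitrov \cite{Dim}; see also \cite{book})} A nonzero algebraic integer of degree $n$ that is not a root of unity has a conjugate of modulus at least $2^{1/(4n)}$.
\item[(iii)] \emph{(Dobrowolski, Lawton and Schinzel \cite{DLS})} There are effectively computable $c_k>1$ such that every nonzero $p\in\Z[z]$ with at most $k$ terms has $M(p)=1$ or $M(p)\ge c_k$.
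\item[(iv)] \emph{(Bombieri and Zannier; see \cite{BMZ,FGS})} For coprime $F,G\in\Q[x_1^{\pm1},\ldots,x_r^{\pm1}]$ there is an effectively computable $B(F,G)$ with the following property. If $a\in\Z^r$ and $F(\xi^a)=G(\xi^a)=0$ for an algebraic $\xi\ne0$ that is not a root of unity, then $v\cdot a=0$ for some nonzero $v\in\Z^r$ with entries of modulus at most $B(F,G)$.
\item[(v)] \emph{(Lawton \cite{Lawton})} Let $F$ be a nonzero complex Laurent polynomial in $r$ variables. If $a(\nu)\in\Z^r$, and each nonzero $v\in\Z^r$ is orthogonal to $a(\nu)$ for only finitely many $\nu$, then $M(F(z^{a(\nu)}))\to M(F)$.
\item[(vi)] \emph{(Mahler \cite{Mahler})} Every coefficient of a nonzero complex polynomial $F$ has modulus at most $2^sM(F)$, where $s$ is the sum of its degrees in the separate variables.
\end{itemize}
\end{theorem}

A coefficient of $F$ at a vertex of its Newton polytope is the leading coefficient of $F(z^a)$ for all $a$ in an open cone. By (v), its modulus is at most $M(F)$.

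\section{Diagonalisable Matrices with small Mahler measure}

\subsection{Bounded Condition Number}

\begin{proposition}\label{cond}
If $A$ is a noncyclotomic $R$-matrix satisfying (a), then $\log M(A)\ge\exp(-C\kappa^6)$.
\end{proposition}

\begin{proof}
Let $h>0$ be the largest value of $h(\alpha)$ at an eigenvalue. Since $\log M(A)\ge h$, we may assume $h\le1$. Put $\ell=\lfloor1/h\rfloor$ and $Z_k=T_k(A)$; each $Z_k$ is an $R$-matrix. For any function $f$ on the spectrum, (a) gives $\|f(A)\|\le\kappa\max|f|$. In particular $\|Z_k\|\le2\kappa e^{kh}$. Let $\Pi$ be the spectral projection for the eigenvalues with $h(\alpha)\ge h/4$. Then
\begin{equation}\label{rank}
\|\Pi\|_F^2\le\kappa^2\operatorname{rank}\Pi\le4\kappa^2h^{-1}\log M(A).
\end{equation}
We bound the left side from below by finding many vectors with little overlap on which $\Pi$ is not small.

\emph{Step 1: a starting vector.} Choose $m$ such that $X=e^{mh}$ lies between $(8\kappa)^4$ and $e(8\kappa)^4$. The spectral radius of $Z_m$ is at least $X-1/X\ge X/4$, so the moduli of the entries of some column $Z_me_v$ sum to at least $X/4$. These entries lie in $R$, whence $\|Z_me_v\|\ge X^{1/2}/2$. On the other hand $\|Z_m(I-\Pi)\|\le2\kappa X^{1/4}\le X^{1/2}/4$. Hence
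\[X^{1/2}/4\le\|Z_m\Pi e_v\|\le2\kappa X\|\Pi e_v\|,\]
and $\|\Pi e_v\|\gg\kappa^{-3}$. Put $x_k=Z_ke_v$. If $k>\ell$ and $h(\alpha)\ge h/4$ then $|T_k(\alpha)|\ge1/2$, so
\begin{equation}\label{mass}
\|\Pi x_k\|\ge\|\Pi e_v\|/(2\kappa)\gg\kappa^{-4}\qquad(k>\ell).
\end{equation}

\emph{Step 2: frequent coordinates.} Put $K=4e^6\kappa^2$, so that $\|Z_k\|^2\le K$ for $0\le k\le3\ell$. The vectors $x_1,\ldots,x_{3\ell}$ then have at most $3K\ell$ nonzero entries between them. Let $E_L$ be the set of coordinates at which more than $L$ of them are nonzero. Then $\sum_{j\ge0}2^j|E_{2^j}|\le6K\ell$, so we can fix $L$ and $E=E_L$ with
\begin{equation}\label{gap}
1\le L\le2^{432K^3},\qquad L|E|\le\ell/(72K^2).
\end{equation}
Write $x_k=y_k+u_k$, with $y_k$ supported on $E$ and $u_k$ off $E$. By Cauchy--Schwarz in each coordinate, $\|\sum c_ku_k\|^2\le KL\sum|c_k|^2$ for all scalars $c_1,\ldots,c_{3\ell}$. So for every matrix $Y$,
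\begin{equation}\label{bessel}
\sum_{k=1}^{3\ell}\|Yu_k\|^2\le KL\|Y\|_F^2.
\end{equation}

\emph{Step 3: $\Pi y_k=0$ for many $k$.} For $\ell<k\le2\ell$ and $0\le t\le2|E|$, the identity $Z_tx_k=x_{k+t}+x_{k-t}$ gives
\[r_{k,t}:=Z_ty_k-y_{k+t}-y_{k-t}=u_{k+t}+u_{k-t}-Z_tu_k.\]
For fixed $t$, the first expression lies in the space $\C^E+Z_t\C^E$, of dimension at most $2|E|$. Apply the orthogonal projection onto this space to the second expression. By (\ref{bessel}) and (\ref{gap}),
\[\sum_{\ell<k\le2\ell}\|r_{k,t}\|^2\le3KL(2+K)\cdot2|E|\le18K^2L|E|\le\ell/4.\]
The entries of $r_{k,t}$ lie in $R$, so for each $t$ it is nonzero for at most $\ell/4$ values of $k$. Hence for at least $\ell/2$ values of $k$ it vanishes for at least $|E|+1$ of the $2|E|+1$ values of $t$.

Fix such a $k$. Then $|E|+1$ of the vectors $T_t(A)y_k$ lie in $\C^E$, and so are linearly dependent. Thus the monic polynomial $g$ of least degree with $g(A)y_k=0$ has degree at most $2|E|$. It is defined over $\Q(\sqrt d)$ and divides $\chi_A$, so $g\overline g\in\Z[x]$. Now $R_{g\overline g}$ has degree at most $8|E|$, and its roots have modulus at most $e^h$. Since $|E|h\le1/72<(\log2)/32$, Theorem \ref{quoted}(ii) shows that it is cyclotomic. So all roots of $g$ lie in $[-2,2]$, and $\Pi y_k=0$.

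For these $k$ we have $\Pi u_k=\Pi x_k$. Combining (\ref{mass}), (\ref{bessel}) and (\ref{rank}),
\[\ell\kappa^{-8}\ll KL\kappa^2h^{-1}\log M(A).\]
As $\ell h\ge1/2$, this gives $\log M(A)\gg\kappa^{-12}L^{-1}$, and (\ref{gap}) finishes the proof.
\end{proof}

\subsection{Self-adjoint Matrices}

For case (b) we exponentiate an absolutely convergent trigonometric series and compare the result with van der Corput's estimate. This device is familiar from the study of the Wiener algebra \cite{Kahane}.

\begin{proposition}\label{moments}
Let $\alpha_1,\ldots,\alpha_n$ be real, and let $w_j>0$ satisfy $\sum w_j\le\kappa$ and $\sum w_j\alpha_j^k\in\Z$ for all $k\ge0$. Then $h=\max h(\alpha_j)$ satisfies $h=0$ or $h\gg e^{-8\pi\kappa}$.
\end{proposition}

\begin{proof}
We may assume $0<8\kappa h\le1$. Write the integer $\sum w_jT_{2k}(\alpha_j)$ as $b(k)+\psi(k)$, where $b(k)$ is the contribution of the $\alpha_j\in[-2,2]$ and
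\[\psi(t)=\sum_{|\alpha_j|>2}2w_j\cosh(2h(\alpha_j)t).\]
Now $b(k)$ is a sum of characters of $\Z$ whose coefficients have total modulus at most $2\kappa$. Expanding the exponential, we find real $\gamma_m$ and complex $c_m$ with
\begin{equation}\label{wiener}
e^{2\pi i\psi(k)}=e^{-2\pi ib(k)}=\sum_mc_me^{2\pi i\gamma_mk},\qquad\sum_m|c_m|\le e^{4\pi\kappa}.
\end{equation}
On $[0,\infty)$ the function $\psi''$ increases to infinity, with $\psi''(0)\le8\kappa h^2\le h$ and $\psi'''\le2h\psi''$. So there is an interval $J\subset[0,\infty)$ of length $1/h$ on which $h\le\psi''\le e^2h$. For a phase with second derivative in this range, van der Corput's estimate \cite[Theorem 2.2]{GK} gives
\[\Big|\sum_{k\in J\cap\Z}e^{2\pi i(\psi(k)-\gamma k)}\Big|\ll|J|h^{1/2}+h^{-1/2}\ll h^{-1/2},\]
uniformly in real $\gamma$. Multiply the conjugate of (\ref{wiener}) by $e^{2\pi i\psi(k)}$ and sum over $J\cap\Z$. This yields $1/(2h)\le|J\cap\Z|\ll e^{4\pi\kappa}h^{-1/2}$.
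\end{proof}

\begin{corollary}\label{form}
If $A$ is a noncyclotomic $R$-matrix satisfying (b), then some eigenvalue has $h(\alpha)\gg e^{-8\pi\kappa}$. In particular, there is an effectively computable absolute $\gamma>0$ such that every noncyclotomic Hermitian $R$-matrix has norm at least $2+\gamma$.
\end{corollary}

\begin{proof}
The matrix $A$ is self-adjoint for the inner product defined by $H$, so its distinct eigenvalues $\alpha_j$ are real. Let $w_j$ be the squared $H$-norm of the component of $e_v$ in the $\alpha_j$-eigenspace. Then
\begin{equation}\label{spectral}
\big(H(xI-A)^{-1}\big)_{vv}=\sum_j\frac{w_j}{x-\alpha_j},\qquad\sum_jw_j=H_{vv}\le\kappa.
\end{equation}
Also $\sum w_j\alpha_j^k=(HA^k)_{vv}$ is a real element of $R$, hence an integer. Any given $w_j$ is positive for some choice of $v$, so Proposition \ref{moments} applies.
\end{proof}

\section{Reduction to Short Polynomials}

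The goal of this section is the following statement.

\begin{proposition}\label{short}
There is an effectively computable $L(\kappa)$ with the following property. Let $A$ be an $R$-matrix satisfying (a), (b) or (c), with $M(A)\le2$, and let $\alpha$ be an eigenvalue. Then there are a monic $g\in\Z[x]$ and a cyclotomic $\Phi$ such that $g(\alpha)=0$, $g$ divides $\operatorname{lcm}(\chi_A,\overline{\chi_A})$, and $\Phi R_g$ has length at most $L(\kappa)$.
\end{proposition}

Within each lemma below, \emph{bounded} means bounded by an effectively computable function of its parameter $\delta$, $\beta$ or $\kappa$.

\subsection{A Box Principle}

The first lemma is a version of Siegel's lemma with infinitely many inequalities.

\begin{lemma}\label{siegel}
Let $0<\delta\le1$, and let $U=\sum U_kz^k$ and $V=\sum V_kz^k$ be real power series with $\sum(U_k^2+V_k^2)\le1$. Then there are $p,q\in\Z[z^{\pm1}]$ of bounded length, not both zero, such that every coefficient of $pU-qV$ has modulus less than $\delta$.
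\end{lemma}

\begin{proof}
Put $B=\lceil1300\delta^{-3}\rceil$ and $\eta=10^{-4}(\delta/B)^6$. For $D\subset\Z$ let $w(D)=\sum_{k\in D}(U_k^2+V_k^2)$, where $U_k=V_k=0$ for $k<0$.

Let $D$ be a finite set containing $0$. Its $j$-fold sumset $jD$ has at most $(j+1)^{|D|}$ elements. So for some $j$ bounded in terms of $|D|$, the set $F=jD$ satisfies $|F+D|\le\frac32|F|$. If $w(k-F)>\eta$ for some $k\notin F+D$, replace $D$ by $D\cup(k-F)$ and choose $F$ afresh. As $k-F$ is disjoint from $D$, this increases $w(D)$ by more than $\eta$. Starting from $D=\{0\}$, after at most $1/\eta$ replacements we reach sets $D$, $F$ of bounded size with
\[|F+D|\le\tfrac32|F|,\qquad w(k-F)\le\eta\quad(k\notin F+D).\]

Choose the coefficients of $p=\sum_{j\in F}p_jz^j$ and $q=\sum_{j\in F}q_jz^j$ independently and uniformly from $\{-B,\ldots,B\}$. Let $\delta X_k$ be the coefficient of $z^k$ in $pU-qV$, and put $Y_k=\lfloor X_k+\frac12\rfloor$ and $s_k=(B/\delta)^2w(k-F)$. Since $X_k$ is a sum of independent symmetric variables, $\mathbb{E}X_k^2\le s_k$ and, by Khintchine's inequality, $\mathbb{E}X_k^6\le15s_k^3$. We have $|Y_k|\le|2X_k|^j$ for every $j\ge1$, so
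\[m_k:=\mathbb{E}|Y_k|\le\min(2s_k^{1/2},\,960s_k^3).\]

Apply Gibbs' inequality against the distribution on $\Z$ proportional to $(m_k/(1+m_k))^{|y|}$. It shows that the Shannon entropy of $Y_k$ is at most
\[\log(1+2m_k)+m_k\log(1+1/m_k)\le\min\big(1+\log(1+2m_k),\,3m_k^{1/2}\big);\]
the last bound is trivially valid when $m_k=0$. For $k\in F+D$ this is at most $\log(14B/\delta)$. For the other $k$ it is at most $93s_k^{3/2}\le93(B/\delta)\eta^{1/2}s_k$. Since $\sum_ks_k\le(B/\delta)^2|F|$, these other terms sum to less than $|F|$. The entropy of the whole sequence $(Y_k)$ is therefore less than
\[|F|\big(1+\tfrac32\log(14B/\delta)\big)\le2|F|\log(2B),\]
by the choice of $B$. But $(p,q)$ has entropy $2|F|\log(2B+1)$, so two distinct pairs give the same sequence $(Y_k)$. Their difference is as required, with lengths at most $2B|F|$.
\end{proof}

\subsection{Rational Functions}

Following Salem \cite{Salem} and Smyth \cite{Smyth}, we write a rational function as a quotient of two bounded analytic functions. The descent in the second half of the proof is that of Filaseta, Granville and Schinzel \cite{FGS}.

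\begin{lemma}\label{rational}
Let $P,Q\in\Z[z]$ have no common root, with $P$ monic. Suppose that the mean of $\frac12\log(|P|^2+|Q|^2)$ over the unit circle is at most $\beta$. Then $\Phi P$ has bounded length for some cyclotomic $\Phi$.
\end{lemma}

\begin{proof}
By the Fej\'er--Riesz theorem, $|P|^2+|Q|^2=|W|^2$ on the unit circle for a real polynomial $W$ with no zeros in $|z|\le1$. Then $1\le|W(0)|\le e^\beta$. By Parseval's identity, Lemma \ref{siegel} applies to $U=Q/W$ and $V=P/W$ with $\delta=e^{-\beta}$. If $pQ-qP$ were nonzero, the lowest coefficient of $pU-qV=(pQ-qP)/W$ would be a nonzero integer divided by $W(0)$, of modulus at least $\delta$. So $pQ=qP$, and in particular $p\ne0$.

We now remove common roots of $p$ and $q$. Write $p=F(z^a)$ and $q=G(z^a)$, where $F$ and $G$ are linear forms with bounded integer coefficients in a bounded number $r$ of variables. Divide $F$ and $G$ by their greatest common divisor in $\Z[x_1^{\pm1},\ldots,x_r^{\pm1}]$. This preserves the relations $F(z^a)\ne0$ and $G(z^a)/F(z^a)=Q/P$.

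Suppose $F(z^a)$ and $G(z^a)$ still share a nonzero root that is not a root of unity. By Theorem \ref{quoted}(iv), $a$ lies in one of finitely many computable sublattices of rank $r-1$. Expressing $a$ in a basis of that sublattice, we replace $F$ and $G$ by Laurent polynomials in $r-1$ variables with the same specialisations, and repeat. The process stops at the latest when $r=0$. At every stage $(F,G)$ belongs to a finite set computable from $\beta$.

So $Q/P=q'/p'$, where $p'$ has bounded length and all common nonzero roots of $p'$ and $q'$ are roots of unity. By Gauss's lemma $p'/P\in\Z[z^{\pm1}]$, and this quotient divides both $p'$ and $q'$. It therefore equals $cz^j\Phi$, with $c$ a nonzero integer and $\Phi$ cyclotomic.
\end{proof}

\subsection{Resolvents}

For $\varphi\in\C(x)$, put
\[m^+(\varphi)=\frac1{2\pi}\int_0^{2\pi}\log^+|\varphi(2\cos t)|\,dt=\frac1\pi\int_{-2}^2\frac{\log^+|\varphi(x)|}{\sqrt{4-x^2}}\,dx.\]
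Then $m^+(\varphi\psi)\le m^+(\varphi)+m^+(\psi)$ and $m^+(\varphi+\psi)\le m^+(\varphi)+m^+(\psi)+\log2$. The next lemma is a form of Kolmogorov's inequality for Cauchy transforms.

\begin{lemma}\label{cauchy}
If $\varphi=\sum_jw_j/(x-\alpha_j)$ with $w_j,\alpha_j\in\C$ and $\sum|w_j|\le\kappa$, then $m^+(\varphi)\le\log\kappa+C$.
\end{lemma}

\begin{proof}
By scaling we may take $\kappa=1$. Split $\varphi$ into eight sums, each a power of $i$ times a sum $\psi$ with nonnegative weights of total at most $1$ and with all poles in the closed upper half-plane or all in the closed lower one. Consider a nonzero $\psi$; by conjugation we may assume the latter case.

In the upper half-plane $i\psi$ has positive real part, so $\operatorname{Re}\sqrt{i\psi}$ is harmonic and at least $|\psi|^{1/2}/\sqrt2$. A positive harmonic function dominates the Poisson integral of its boundary values, so
\[\frac1\pi\int_{-\infty}^\infty\frac{|\psi(x)|^{1/2}}{1+x^2}\,dx\le\sqrt2\,|\psi(i)|^{1/2}\le\sqrt2.\]
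Hence $\int_{-2}^2|\varphi|^{1/2}dx\ll1$. Now use $\log^+|\varphi|\le6|\varphi|^{1/6}$ and H\"older's inequality with exponents $3$ and $3/2$, noting that $(4-x^2)^{-3/4}$ is integrable.
\end{proof}

In case (c) we compare $A$ with a Hermitian matrix.

\begin{lemma}\label{nearby}
Let $A$ be an $R$-matrix satisfying (c), with $M(A)\le2$. Then there is a Hermitian $R$-matrix $N$ with $\|A-N\|_F^2\le\kappa$ and $M(N)$ bounded.
\end{lemma}

\begin{proof}
Let $N$ be the Hermitian matrix with $N_{ij}=A_{ij}$ for $i<j$ and $N_{ii}=\lfloor\operatorname{Re}A_{ii}\rfloor$. A nonreal element of $R$ has real part in $\frac12\Z$ and imaginary part of modulus greater than $\frac12$. So $|A_{ij}-N_{ij}|\le|A_{ij}-\overline{A_{ji}}|$ for all $i,j$, which gives the first claim.

Put $A$ in upper triangular form by a unitary change of basis. The part above the diagonal agrees with that of $A-A^*$, so has Frobenius norm at most $\sqrt\kappa$. Each eigenvalue $\alpha$ is within $2(e^{h(\alpha)}-1)$ of $[-2,2]$, and these distances sum to at most $2(M(A)-1)\le2$. Hence there is a complex Hermitian matrix $X$ with
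\[\|X\|\le2,\qquad\|N-X\|_F\le2\sqrt\kappa+2.\]

Let $N_J$ be a minimal noncyclotomic principal submatrix of $N$, with index set $J$. By Corollary \ref{form}, $\rho=\|N_J\|\ge2+\gamma$, so $\|(N-X)_J\|_F\ge\gamma$. Take a unit eigenvector $\xi$ of $N_J$ with eigenvalue $\pm\rho$, and an index $j$ with $|\xi_j|^2\le1/|J|$. By minimality, the vector $\xi'=\xi-\xi_je_j$ satisfies
\[2\ge|\xi'^*N_J\xi'|=\big|\pm\rho(1-2|\xi_j|^2)+N_{jj}|\xi_j|^2\big|\ge\rho(1-3/|J|).\]
Thus $|J|\le3(2+\gamma)/\gamma$.

A maximal family of disjoint such sets $J$ has at most $(2\sqrt\kappa+2)^2/\gamma^2$ members. Deleting the boundedly many rows and columns that they index leaves a cyclotomic matrix. By Cauchy's interlacing theorem, $N$ has boundedly many eigenvalues outside $[-2,2]$. Each has modulus at most $2\sqrt\kappa+4$, so $M(N)$ is bounded.
\end{proof}

\begin{lemma}\label{resolvent}
Let $A$ and $\alpha$ be as in Proposition \ref{short}. Then $\alpha$ is a pole of some $\varphi=u/\chi_A$ with $u\in R[x]$, $\deg u<\deg\chi_A$ and $m^+(\varphi)$ bounded.
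\end{lemma}

\begin{proof}
In case (b), take the function (\ref{spectral}) for a suitable $v$ and apply Lemma \ref{cauchy}. Otherwise let $\varphi$ be an entry of $(xI-A)^{-1}$, say in position $(i,k)$, that has a pole at $\alpha$. In case (a) we have $\varphi=\sum_jS_{ij}(S^{-1})_{jk}/(x-\alpha_j)$. The weights have total modulus at most $\kappa$ by Cauchy--Schwarz, so Lemma \ref{cauchy} applies again.

In case (c), take $N$ from Lemma \ref{nearby}, and put $E=A-N$ and $E'=E+e_ke_i^T$. Then
\[\Delta:=\chi_A/\chi_N=\det\big(I-E(xI-N)^{-1}\big),\qquad\Delta':=(1-\varphi)\Delta=\det\big(I-E'(xI-N)^{-1}\big).\]
The $R$-matrices $E$ and $E'$ have at most $\kappa+1$ nonzero entries, all bounded. So $\Delta$ and $\Delta'$ are polynomials of bounded degree and length in entries of $(xI-N)^{-1}$. Each such entry has $m^+\le C$ by Lemma \ref{cauchy}, so $m^+(\Delta)$ and $m^+(\Delta')$ are bounded. The same is then true of
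\[m^+(1/\Delta)=m^+(\Delta)+\log M(N)-\log M(A),\]
and hence of $m^+(\varphi)$, since $\varphi=1-\Delta'/\Delta$.
\end{proof}

\subsection{Proof of Proposition \ref{short}}

Take $\varphi$ from Lemma \ref{resolvent}, and obtain $\overline\varphi$ by conjugating its coefficients. At least one of $\varphi+\overline\varphi$ and $(\varphi-\overline\varphi)/\sqrt d$ has a pole at $\alpha$; call it $\psi$. Then $\psi\chi_A\overline{\chi_A}\in\Z[x]$, and $|\psi|\le2|\varphi|$ on the real line. Write $\psi=f/g$ in lowest terms with $g$ monic. Then $f,g\in\Z[x]$, $g(\alpha)=0$, and $g$ divides $\operatorname{lcm}(\chi_A,\overline{\chi_A})$. In particular $M(R_g)\le M(A)^2\le4$.

The integer polynomials $P=R_g$ and $Q=z^{\deg g}f(z+1/z)$ have no common root. The mean of $\frac12\log(|P|^2+|Q|^2)$ over the unit circle is at most
\[\log M(P)+m^+(\psi)+\tfrac12\log2\le m^+(\varphi)+3.\]
Lemma \ref{rational} now gives the result.\qed

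\section{Short Polynomials with small Mahler measure}

Salem numbers whose minimal polynomial has a short cyclotomic multiple are studied in \cite{McSm3} and, below $\theta_0$, in \cite{signed}. We need a finiteness statement that allows several real roots outside the unit circle.

\begin{proposition}\label{few}
Fix $L$ and $\mu<\theta_0$. Consider the monic $p\in\Z[z]$ of length at most $L$, with $M(p)\le\mu$, whose roots outside the unit circle are all real. Only finitely many irreducible $f\in\Z[z]$ with $M(f)>1$ divide such a $p$.
\end{proposition}

\begin{proof}
Suppose that $p_1,p_2,\ldots$ have distinct such factors $f_1,f_2,\ldots$. Each $p_\nu$ is a specialisation of one of finitely many linear forms. So there is a least $r$ for which some fixed $F\in\Z[x_1^{\pm1},\ldots,x_r^{\pm1}]$ gives $p_\nu=F(z^{a(\nu)})$ for infinitely many $\nu$. Discard the other $\nu$. By the minimality of $r$, each nonzero $v\in\Z^r$ is orthogonal to $a(\nu)$ for only finitely many $\nu$.

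Passing to a subsequence, we may assume that $f_\nu$ divides $G_\nu=G(z^{a(\nu)})$ for a fixed irreducible factor $G$ of $F$. By a diagonal argument we may also assume that each sequence $v\cdot a(\nu)$ is eventually constant or tends to $\pm\infty$. The $v$ of the first kind form a subgroup $\Gamma$ with $\Z^r/\Gamma$ torsion-free. The map $v\mapsto\lim v\cdot a(\nu)$ embeds $\Gamma$ in $\Z$. Grouping the terms of $G$ by cosets of $\Gamma$, we have for large $\nu$
\[G_\nu(z)=\sum_{j=0}^Jz^{n_j(\nu)}g_j(z),\]
where the $g_j$ are fixed nonzero integer Laurent polynomials and $n_0(\nu)-n_j(\nu)\to\infty$ for $j\ge1$.

Thus $z^{-n_0(\nu)}G_\nu\to g_0$ locally uniformly in $|z|>1$, and for large $\nu$ the leading coefficients of $G_\nu$ and $g_0$ agree. The roots of $G_\nu$ in $|z|>1$ are real and have modulus at most $\mu$. By Descartes' rule of signs there are at most $2L$ of them, counted with multiplicity. Hurwitz's theorem now shows that the roots of $g_0$ in $|z|>1$ are real, and that $M(G_\nu)\to M(g_0)$. By Theorem \ref{quoted}(iii) and (v),
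\[1<M(G)=M(g_0)\le\mu.\]
In particular $g_0$ is not a monomial, so $\Gamma\ne0$.

Change basis so that $\Gamma=\Z e_1$ and $a_1(\nu)=s\ge1$ for large $\nu$. With $y=(x_2,\ldots,x_r)$ we may write $G=\sum_jB_j(x_1)y^{m_j}$, where $g_j(z)=B_j(z^s)$ up to a power of $z$. For large $\nu$, pairing with $(a_2(\nu),\ldots,a_r(\nu))$ is maximised over the $m_j$ only at $m_0$. So $m_0$ is a vertex of their convex hull, and $M(G(x,\cdot))\ge|B_0(x)|$ for $|x|=1$. Since $M(G)=M(B_0)$, equality holds for almost all such $x$. By Theorem \ref{quoted}(vi) and continuity, each $|B_j|$ is at most a constant times $|B_0|$ on the unit circle.

Let $f$ be a monic irreducible factor of $B_0$ with $M(f)>1$. By Theorem \ref{quoted}(i), $f=R_g$ for a monic $g\in\Z[x]$. The roots of $f$ outside the unit circle are $s$th powers of real numbers, so all roots $\alpha$ of $g$ are real. Suppose that all have $|\alpha|>2$. Then $\prod(\alpha^2-4)=|g(2)g(-2)|\ge1$, so some $|\alpha|\ge\sqrt5$ and $M(f)\ge(1+\sqrt5)/2>\mu$, which is false.

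So $f$ has a root on the unit circle. Every $B_j$ vanishes there, and hence $f(x_1)$ divides $G$. As $G$ is irreducible, $G_\nu=\pm f(z^s)$ up to a power of $z$ for all large $\nu$. This contradicts the distinctness of the $f_\nu$.
\end{proof}

\section{Lehmer's Conjecture for Non-Hermitian $\mathcal{O}_{\Q(\sqrt d)}$-matrices}

\subsection{Proof of Theorem \ref{main} in cases (a) and (b)}

Case (a) is Proposition \ref{cond}. Case (b) follows from Corollary \ref{form}, since $\log M(A)\ge h(\alpha)$ for every eigenvalue $\alpha$.

\subsection{Proof of Theorem \ref{main} in case (c)}

We may assume $1<M(A)\le2$. Apply Proposition \ref{short} to an eigenvalue outside $[-2,2]$. The polynomial $\Phi R_g$ has at most $L(\kappa)$ terms and measure greater than $1$. By Theorem \ref{quoted}(iii),
\[M(A)^2\ge M(R_g)=M(\Phi R_g)\ge c_{L(\kappa)}>1.\]

\subsection{Proof of Theorem \ref{main} for $\kappa\le1.08$}

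Suppose $M(A)<\lambda_0$. It is enough to show that $A$ is Hermitian, since then $M(A)=1$ by \cite{McSm2,Taylor,GT}. In case (b) the diagonal entries of $H$ are $1$, so positive definiteness forces $H=I$. In case (c), any non-Hermitian $R$-matrix would make the sum at least $2$.

In case (a), the polar decomposition of $S$ gives $A=PNP^{-1}$ with $N$ normal and $P$ positive definite. We may scale $P$ to have its eigenvalues in $[\kappa^{-1/2},\kappa^{1/2}]$. Then
\[A-N=(P-I)NP^{-1}+N(P^{-1}-I)\]
has norm at most $(\kappa-1)\|N\|$. Every eigenvalue of $N$ satisfies $|\alpha|\le\lambda_0+\lambda_0^{-1}<2.027$ and $|\operatorname{Im}\alpha|\le\lambda_0-\lambda_0^{-1}<0.327$. Hence
\[\|A-A^*\|\le2(\kappa-1)\|N\|+\|N-N^*\|<0.16\cdot2.027+0.654<1.\]
Since $A-A^*$ is an $R$-matrix, it vanishes.\qed

\subsection{Proof of Theorem \ref{finite}}

Let $A$ have real eigenvalues and $M(A)\le\mu$. Then $\chi_A=\overline{\chi_A}\in\Z[x]$, and the roots of $R_A$ outside the unit circle are real. By Proposition \ref{short}, each irreducible factor of $R_A$ divides a polynomial $\Phi R_g$ of length at most $L(\kappa)$, with $g$ dividing $\chi_A$. This polynomial meets the conditions of Proposition \ref{few}. So the noncyclotomic irreducible factors of $R_A$ come from a finite list depending only on $\kappa$ and $\mu$. Only finitely many products of their Mahler measures are at most $\mu$.\qed

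\begin{thebibliography}{99}
\bibitem{BMZ} E. Bombieri, D. Masser and U. Zannier, Anomalous subvarieties: structure theorems and applications, \emph{Int. Math. Res. Not.} (2007), rnm057.
\bibitem{CM} J. Coyston and J. McKee, Small Mahler measures from digraphs, \emph{Exp. Math.} 32 (2023).
\bibitem{Dim} V. Dimitrov, A proof of the Schinzel--Zassenhaus conjecture on polynomials, arXiv:1912.12545.
\bibitem{Dob} E. Dobrowolski, A note on integer symmetric matrices and Mahler's measure, \emph{Canad. Math. Bull.} 51 (2008), 57--59.
\bibitem{DLS} E. Dobrowolski, W. Lawton and A. Schinzel, On a problem of Lehmer, in \emph{Studies in Pure Mathematics}, Birkh\"auser, 1983, 135--144.
\bibitem{FGS} M. Filaseta, A. Granville and A. Schinzel, Irreducibility and greatest common divisor algorithms for sparse polynomials, in \emph{Number Theory and Polynomials}, LMS Lecture Note Ser. 352, 2008, 155--176.
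\bibitem{GK} S. W. Graham and G. Kolesnik, \emph{Van der Corput's Method of Exponential Sums}, Cambridge University Press, 1991.
\bibitem{GT} G. Greaves and G. Taylor, Lehmer's conjecture for Hermitian matrices over the Eisenstein and Gaussian integers, \emph{Electron. J. Combin.} 20(1) (2013), P42.
\bibitem{Kahane} J.-P. Kahane, \emph{S\'eries de Fourier absolument convergentes}, Springer, 1970.
\bibitem{Lawton} W. Lawton, A problem of Boyd concerning geometric means of polynomials, \emph{J. Number Theory} 16 (1983), 356--362.
\bibitem{Lehmer} D. H. Lehmer, Factorization of certain cyclotomic functions, \emph{Ann. of Math.} 34 (1933), 461--479.
\bibitem{Mahler} K. Mahler, On some inequalities for polynomials in several variables, \emph{J. London Math. Soc.} 37 (1962), 341--344.
\bibitem{McSm1} J. McKee and C. Smyth, Salem numbers, Pisot numbers, Mahler measure, and graphs, \emph{Exp. Math.} 14 (2005), 211--229.
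\bibitem{McSm2} J. McKee and C. Smyth, Integer symmetric matrices of small spectral radius and small Mahler measure, \emph{Int. Math. Res. Not.} (2012), 102--136.
\bibitem{book} J. McKee and C. Smyth, \emph{Around the Unit Circle}, Springer, 2021.
\bibitem{McSm3} J. McKee and C. Smyth, Short Salem polynomials, arXiv:2605.19013.
\bibitem{Salem} R. Salem, A remarkable class of algebraic integers. Proof of a conjecture of Vijayaraghavan, \emph{Duke Math. J.} 11 (1944), 103--108.
\bibitem{signed} Signed trace residues and cyclotomic sparsity below the smallest Pisot number, preprint, arXiv:2612.41610.
\bibitem{Smyth} C. Smyth, On the product of the conjugates outside the unit circle of an algebraic integer, \emph{Bull. London Math. Soc.} 3 (1971), 169--175.
\bibitem{Taylor} G. Taylor, Lehmer's conjecture for matrices over the ring of integers of some imaginary quadratic fields, \emph{J. Number Theory} 132 (2012), 590--607; arXiv:1103.4579.
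\end{thebibliography}

\end{document}
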